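# On the Outage Probability of OFDM-Based Spatial Multiplexing: Exact Large-Array Exponent and Sharp Tail Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lower tail of the mutual information of frequency-selective Rayleigh MIMO channels. With $n$ transmit antennas and proportionally many receive antennas, the outage probability at rate $nr$ is shown to be $\exp(-n^2\mathcal E(r)+o(n^2))$. This holds for every delay profile, number of subcarriers and SNR, and for every $r$ between zero and the ergodic rate. The exponent $\mathcal E$ is strictly convex and is given by a recursion with an explicit error bound. We also obtain an outage approximation with vanishing relative error from the mean into the far tail, and a polynomial-time method for evaluating the outage probability of any finite array to a prescribed relative accuracy. The results rest on a new dimension-free logarithmic Sobolev inequality, in which plurisubharmonicity and phase invariance take the place of convexity.

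## I. Introduction

The reliability of a delay-limited multiple-input multiple-output (MIMO) link is measured by its outage probability, the probability that the mutual information falls below the transmission rate [1]. Reliable links operate far in the lower tail of the mutual information, which the mean and variance do not determine.

For flat fading this tail is well understood. Kazakopoulos, Mertikopoulos, Moustakas and Caire [2] found its large-array exponent by a Coulomb gas method, and showed that it differs markedly from the Gaussian prediction. Painlevé descriptions were developed in [3], [4]. These works all start from the explicit eigenvalue density of one Wishart matrix.

Much less is known for frequency-selective channels with orthogonal frequency-division multiplexing (OFDM). McKay, Smith, Suraweera and Collings [5] found the exact variance at finite size, and used it in Gaussian and Gamma approximations which they tested by simulation. Moustakas and Simon [6] obtained large-array moments by the replica method. Such results describe the center of the distribution. To our knowledge, for general correlated subcarriers even the existence of a large-array outage exponent has been open.

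The difficulty is that the subcarrier matrices are dependent and do not commute, so the moment generating function is a multi-matrix integral. Such integrals are known to have a large-size limit for small or convex interactions, for interactions that reduce to spherical integrals, and in special low-temperature regimes [7]–[9]. In general there are only upper and lower bounds [10], and convergence remains a basic open problem [7], [11]. The interaction in the outage problem becomes large and non-convex as the rate decreases.

In this paper we prove convergence at all rates below the ergodic rate and identify the exponent. We then derive a sharp tail approximation, the outage capacity down to exponentially small outage levels, and a polynomial-time evaluation method for finite arrays. The large-array results also allow a different spatial correlation on each tap.

Our main tool is a complex counterpart of the Bakry–Émery criterion [12]. Its starting point, Hörmander's $L^2$ estimate [13], is known to give variance and Prékopa-type inequalities for phase-invariant weights [14], [15]. Related correlation and concentration results appear in [16]–[18]. We need the stronger logarithmic Sobolev inequality, and obtain it by a new eigenvalue argument. The idea of deducing a large-size limit from fast Langevin dynamics comes from the convex case [8].

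Section II gives the model. Section III presents the inequality and the large-array limit, and Section IV applies them to outage. Proofs are in the appendices.

We write $\dagger$ for conjugate transpose, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the operator norm of a matrix. Gradients, Hessians and Laplacians on $\mathbb C^d=\mathbb R^{2d}$ are the real ones. Relative entropy is $D(\nu\|\mu)$, relative Fisher information is $J(\nu\|\mu)=\int|\nabla\ln(d\nu/d\mu)|^2d\nu$, and $W_2$ is the quadratic Wasserstein distance. The standard Gaussian tail function is $Q$.

## II. OFDM-Based Spatial Multiplexing Systems

### A. Channel Model

We use the model of [5], with $N_t=n$ transmit antennas, $N_r=c_nn$ receive antennas, $L$ taps and $N$ subcarriers. The taps $\mathbf H[0],\dots,\mathbf H[L-1]$ are independent $N_r\times n$ matrices with independent $\mathcal{CN}(0,1)$ entries. The $k$th subcarrier sees

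$$
\mathbf H_k=\sum_{p=0}^{L-1}\sigma_p\mathbf H[p]e^{-j2\pi kp/N},\qquad \sum_p\sigma_p^2=1 .
$$

We collect the taps into one vector $z\in\mathbb C^d$, where $d=Lc_nn^2$.

### B. Mutual Information

As in [2], [5], outage refers to equal-power Gaussian inputs with channel knowledge at the receiver. At SNR $\gamma>0$ the mutual information in nats is

$$
\mathcal I(z)=\frac1N\sum_{k=0}^{N-1}\ln\det\Big(\mathbf I+\frac\gamma n\mathbf H_k\mathbf H_k^\dagger\Big).
$$

For $s\ge0$, let $\mu_s$ be the probability law with density proportional to $\exp(-|z|^2-sn\mathcal I(z))$, and let $E_s$ denote its expectation. The channel law is $\mu_0$. Define

$$
\Lambda_n(s)=-\frac1{n^2}\ln E\big[e^{-sn\mathcal I}\big],\qquad m_n(s)=\frac1nE_s[\mathcal I],\qquad v_n(s)=\mathrm{Var}_s(\mathcal I).
$$

Then $\Lambda_n'=m_n$ and $m_n'=-v_n$. The variance computed in [5] is $v_n(0)$. By the *large-array limit* we mean $n\to\infty$ and $c_n\to c\in(0,\infty)$, with all other parameters fixed.

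## III. Statistics of the Mutual Information

### A. A Logarithmic Sobolev Inequality Without Convexity

A smooth real function $U$ on $\mathbb C^d$ is *plurisubharmonic* if the matrix $(\partial^2U/\partial z_i\partial\bar z_l)$ is positive semidefinite everywhere. It is *phase invariant* if $U(e^{j\theta}z)=U(z)$ for all real $\theta$.

**Theorem 1.** Let $U$ be smooth, plurisubharmonic and phase invariant, with $\|\nabla^2U\|\le2K$. Let $\mu$ have density proportional to $\exp(-|z|^2-U(z))$. Then every probability law $\nu$ satisfies

$$
D(\nu\|\mu)\le\frac{(2+K)^3}{16}J(\nu\|\mu).\tag{1}
$$

*Proof:* See Appendix A. ∎

The constant does not depend on $d$, and $K$ may be arbitrarily large. Lemma 4 in Appendix B shows that the theorem applies to $\mu_s$ with $K=s\gamma$. By comparison, the potential of $\mu_s$ is non-convex for $s\gamma>8$ even in flat fading.

### B. Large-Array Analysis at All SNRs

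For a tuple $x=(x_0,\dots,x_{L-1})$ of $N_r\times n$ matrices, put $h_k=\sum_p\sigma_px_pe^{-j2\pi kp/N}$ and

$$
\Psi_p(x)=\frac{\gamma\sigma_p}{N}\sum_{k=0}^{N-1}e^{j2\pi kp/N}(\mathbf I+\gamma h_kh_k^\dagger)^{-1}h_k .
$$

Thus $\nabla\mathcal I(\sqrt n\,x)=2\Psi(x)/\sqrt n$. Let $g^{(0)},g^{(1)},\dots$ be independent tuples with independent $\mathcal{CN}(0,1/n)$ entries. Consider the recursion

$$
x^{(0)}=g^{(0)},\qquad x^{(t+1)}=x^{(t)}-\delta\big(x^{(t)}+s\Psi(x^{(t)})\big)+\sqrt{2\delta}\,g^{(t+1)}.\tag{2}
$$

For fixed $\delta$ and $t$, Appendix C shows that the limit

$$
m_{\delta,t}(s)=\lim_{n\to\infty}\frac1nE\big[\mathcal I(\sqrt n\,x^{(t)})\big]\tag{3}
$$

exists. It is obtained by running (2) on free rectangular circular variables [19], and can be computed to any accuracy from finite sums over non-crossing pairings.

**Theorem 2.** In the large-array limit, $m_n$ and $v_n$ converge uniformly on compact subsets of $[0,\infty)$ to continuous functions $m$ and $v=-m'$. With $b=2+s\gamma$ and $0<\delta\le b^{-5}$,

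$$
|m(s)-m_{\delta,t}(s)|\le\sqrt{\gamma c}\,\Big(b^2e^{-2\delta t/b^3}+b^4\sqrt{L\delta}\Big).\tag{4}
$$

Moreover, $m(s)\to0$ as $s\to\infty$, and $v_*/(2+s\gamma)^2\le v(s)\le\gamma/4$ for a constant $v_*>0$.

*Proof:* See Appendix C. ∎

In particular, $m$ decreases strictly from the ergodic rate per antenna, $m(0)$, to zero.

## IV. Outage of MIMO-OFDM Spatial Multiplexing

### A. Outage Exponent and Tail Approximation

Define $\mathcal E$ on $(0,m(0)]$ by

$$
\mathcal E(r)=\int_0^\infty\max\{m(s)-r,\,0\}\,ds .
$$

The following is our main result.

**Theorem 3.** In the large-array limit the following hold.

(a) For every $0<r<m(0)$,

$$
\lim_{n\to\infty}-\frac1{n^2}\ln P(\mathcal I\le nr)=\mathcal E(r).
$$

At $r=m(s)$ we have $\mathcal E'(r)=-s$ and $\mathcal E''(r)=1/v(s)$. Also $\mathcal E(r)\to\infty$ as $r\to0$.

(b) Fix $r_0>0$. For $r_0\le r\le m_n(0)$, let $s$ solve $m_n(s)=r$, and put $u=sn\sqrt{v_n(s)}$. Then, uniformly in $r$,

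$$
P(\mathcal I\le nr)=(1+o(1))\,e^{-n^2(\Lambda_n(s)-sr)}\,e^{u^2/2}Q(u).\tag{5}
$$

*Proof:* See Appendix D. ∎

The exponent is therefore strictly convex and twice continuously differentiable, for every delay profile. Near the ergodic rate it agrees to leading order with the Gaussian exponent $(m(0)-r)^2/(2v(0))$. At low rates the ratio of the true exponent to the Gaussian one is unbounded. Formula (5) has the classical saddlepoint form [20], and covers the center and the far tail together.

### B. Outage Capacity

Let $\mathcal I_{\mathrm{out},q}$ be the rate whose outage probability is $q$.

**Corollary 1.** If $q_n\to0$ and $\ln(1/q_n)=O(n^2)$, then

$$
E[\mathcal I]-\mathcal I_{\mathrm{out},q_n}=(1+o(1))\,n\left[m(0)-\mathcal E^{-1}\!\left(\frac{\ln(1/q_n)}{n^2}\right)\right].
$$

In particular, the Gaussian back-off $\sqrt{v_n(0)}\,Q^{-1}(q_n)$ used in [5] has vanishing relative error whenever $q_n\to0$ and $\ln(1/q_n)=o(n^2)$.

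The next result covers taps with different spatial correlations, as studied in [6].

**Corollary 2.** Replace each $\mathbf H[p]$ by $\mathbf R_p\mathbf H[p]\mathbf T_p$, where the deterministic square matrices $\mathbf R_p,\mathbf T_p$ and their inverses have norm at most $C$. Suppose that the normalized trace of every word in the $\mathbf R_p,\mathbf R_p^\dagger$ converges, and likewise for the $\mathbf T_p,\mathbf T_p^\dagger$. Define $\Psi$ from $\nabla\mathcal I$ as above. Then Theorems 2 and 3 and Corollary 1 hold, with $C^4\gamma$ in place of $\gamma$ in $b$ and in the bounds.

*Proofs:* See Appendix D. ∎

### C. Finite Arrays

Direct simulation needs a number of trials inversely proportional to the outage probability. By Theorem 3, this is exponential in $n^2$. The next theorem removes that cost. We count real arithmetic operations, evaluations of elementary functions, and Gaussian samples.

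**Theorem 4.** There is a randomized algorithm which, for any system of Section II, any rate $R>0$ and any $0<\varepsilon<1$, returns $P(\mathcal I\le R)$ with relative error at most $\varepsilon$, with probability at least $3/4$. Its operation count is polynomial in $N_t,N_r,L,N,\gamma,R,1/R$ and $1/\varepsilon$.

*Proof:* See Appendix E. ∎

## V. Conclusions

We have established the large-array outage exponent of MIMO-OFDM at every rate below the ergodic rate, together with a tail approximation of vanishing relative error and a polynomial-time method for finite arrays.

The results have three limitations. The exponent is given by a convergent recursion and not in closed form. We prove no rate of convergence for $\Lambda_n$, so it cannot be replaced by its limit inside (5). Finally, the polynomial in Theorem 4 has high degree, and we have not studied practical running times.

## Appendix A: Proof of Theorem 1

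Put $\varphi=|z|^2+U$ and $b=2+K$. Phase invariance and the sub-mean value property give $U\ge U(0)$, so $\mu$ has Gaussian tails. In this appendix $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, summed over components for vector functions. We write $\partial_i=\partial/\partial z_i$ and $\bar\partial_i=\partial/\partial\bar z_i$, and use subscripts $i,\bar i$ for derivatives of $\varphi$ and $U$.

The real second derivative of $U$ in direction $y$ is
$$2\sum U_{i\bar l}y_i\bar y_l+2\,\mathrm{Re}\sum U_{il}y_iy_l .$$
Rotating the phase of $y$ gives $|\sum U_{il}y_iy_l|\le K|y|^2$. By polarization,

$$
\text{the matrix }(\varphi_{\bar i\bar l})=(U_{\bar i\bar l})\text{ has operator norm at most }K.\tag{6}
$$

The adjoints of the derivatives are $\bar\partial_i^{\,*}=-\partial_i+\varphi_i$ and $\partial_i^*=-\bar\partial_i+\varphi_{\bar i}$. Define

$$
\Box=\sum_i\bar\partial_i^{\,*}\bar\partial_i,\qquad M=\sum_i(z_i\partial_i-\bar z_i\bar\partial_i).
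$$

A function has *charge* $k$ if $F(e^{j\theta}z)=e^{jk\theta}F(z)$, that is, $MF=kF$. The space $L^2(\mu)$ is the orthogonal sum of the charge subspaces, and $\Box$ preserves each of them. Direct calculation gives

$$
\bar\partial_i\Box=\Box\bar\partial_i+\sum_l\varphi_{l\bar i}\bar\partial_l,\qquad
\bar\partial_iM=(M-1)\bar\partial_i,\qquad \partial_iM=(M+1)\partial_i .\tag{7}
$$

By plurisubharmonicity, $(\varphi_{l\bar i})\ge\mathbf I$.

The operator $\Box$ is essentially self-adjoint on $C_c^\infty$. Indeed, suppose $G\in L^2(\mu)$ solves $(\Box+1)G=0$. It is smooth by ellipticity. Pairing with $\chi^2G$ for a real cutoff $\chi$ gives
$$\|\bar\partial(\chi G)\|^2+\|\chi G\|^2=\|G\bar\partial\chi\|^2,$$
and widening the cutoff gives $G=0$. Working charge by charge, we see that $a\Box+\beta M$ is also essentially self-adjoint on $C_c^\infty$ for $a>0$.

The kernel of $\Box$ consists of the holomorphic functions in $L^2(\mu)$. Let $\Pi$ be the projection onto it. In charge $k\ge0$ this kernel consists of the homogeneous polynomials of degree $k$. In negative charge it is zero.

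**Lemma 1.** We have $\Box\ge1-\Pi$ and $\Box+M\ge0$.

*Proof:* For $F\in C_c^\infty$, (7) gives

$$
\|\Box F\|^2\ge\sum_i\langle\Box\bar\partial_iF,\bar\partial_iF\rangle+\langle\Box F,F\rangle.\tag{8}
$$

Thus $\Box^2\ge\Box$, so the spectrum avoids $(0,1)$. This proves the first claim, which is Hörmander's estimate.

Let $e_k$ be the bottom of the spectrum in charge $-k$. Then $e_0=0$, and $e_k\ge1$ for $k\ge1$. Apply (8) to approximate eigenvectors for $e_k$. Since $\bar\partial_i$ raises the charge by one, we get $e_k^2\ge(e_{k-1}+1)e_k$. Hence $e_k\ge k$. ∎

By radial cutoff, both inequalities hold as quadratic forms on smooth functions which, with their first derivatives, grow at most polynomially.

Now fix a bounded smooth real function $f$ with bounded gradient, and put
$$\bar f=\int f\,d\mu,\qquad \ell=\sup|\partial f|=\sup|\bar\partial f|=\tfrac12\sup|\nabla f| .$$
The next two lemmas are the core of the proof. In each we differentiate an eigenvalue equation. The derivative of a top eigenvector cannot have a larger Rayleigh quotient, and this forces the derivative to be small.

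**Lemma 2.** For $\beta>0$ and every holomorphic polynomial $p$ with $\|p\|=1$,

$$
\langle(f-\beta M)p,p\rangle\le\bar f+(1+K)^2\ell^2/\beta .
$$

*Proof:* Let $\mathcal P$ be the space of holomorphic polynomials of degree at most $k$. Let $\Theta=\Theta(\beta)$ be the maximum of the left side over unit vectors of $\mathcal P$, and let $p$ attain it. Then $G=(f-\beta M-\Theta)p$ is orthogonal to $\mathcal P$. By (7),

$$
\partial_iG=(f-\beta M-\Theta)\partial_ip+p\,\partial_if-\beta\,\partial_ip .
$$

Since $\partial_ip\in\mathcal P$, maximality of $\Theta$ gives

$$
\mathrm{Re}\langle\partial G,\partial p\rangle\le\ell\|\partial p\|-\beta\|\partial p\|^2.\tag{9}
$$

On the other hand, $\langle\partial G,\partial p\rangle=\langle G,w\rangle$ with $w=\sum_i\varphi_{\bar i}\partial_ip$. All charges of $w$ are at most $k$. Hence $\Pi w\in\mathcal P$ and $\langle G,\Pi w\rangle=0$. Lemma 1 and (6) now give

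$$
|\langle G,w\rangle|\le\|(1-\Pi)G\|\,\|(1-\Pi)w\|\le\|\bar\partial G\|\,\|\bar\partial w\|\le\ell K\|\partial p\|.
$$

Together with (9), this shows $\|\partial p\|\le(1+K)\ell/\beta$.

Applying $\Box+M\ge0$ to $\bar p$ gives $\langle Mp,p\rangle\le\|\partial p\|^2$. Using $p$ as a test vector at $\beta'>\beta$, we obtain

$$
\Theta(\beta)-\Theta(\beta')\le(\beta'-\beta)(1+K)^2\ell^2/\beta^2 .
$$

Sum this over fine partitions of $[\beta,B]$ and let $B\to\infty$. Since $\mathcal P$ is finite-dimensional and the kernel of $M$ in it consists of constants, $\Theta(B)\to\bar f$. The claim follows. ∎

**Lemma 3.** For $a>\beta>0$, the top $\lambda(a)$ of the spectrum of $H_a=f-a\Box-\beta M$ satisfies

$$
\lambda(a)\le\bar f+\frac{(1+K)^2\ell^2}{\beta}+\frac{\ell^2}{a-\beta}.
$$

*Proof:* By Lemma 1,

$$
a\Box+\beta M\ge(a-\beta)\Box\ge0.\tag{10}
$$

The left side annihilates constants, so $|\lambda(a)|\le\sup|f|$.

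Choose a sequence of unit vectors $F\in C_c^\infty$ along which $G=(H_a-\lambda(a))F\to0$. Then $\|(a\Box+\beta M)F\|$ is bounded. The operators in (10) commute, so $\|\Box F\|$ is bounded as well. By (7),

$$
\bar\partial_iG=(H_a-\lambda(a))\bar\partial_iF+F\,\bar\partial_if-a\sum_l\varphi_{l\bar i}\bar\partial_lF+\beta\,\bar\partial_iF .
$$

Pair with $\bar\partial_iF$ and sum over $i$. This yields

$$
\mathrm{Re}\langle G,\Box F\rangle\le\ell\|\bar\partial F\|-(a-\beta)\|\bar\partial F\|^2 .
$$

The left side tends to zero, so $\limsup\|\bar\partial F\|\le\ell/(a-\beta)$. Using the same vectors to test $H_{a'}$ for $a'>a$ gives
$$\lambda(a)-\lambda(a')\le(a'-a)\ell^2/(a-\beta)^2 .$$
Summing over fine partitions,

$$
\lambda(a)\le\frac{\ell^2}{a-\beta}+\lim_{a'\to\infty}\lambda(a').
$$

To bound the limit, take unit vectors $F\in C_c^\infty$ with $\langle H_{a'}F,F\rangle\ge\lambda(a')-1/a'$. By (10) and Lemma 1, $\|(1-\Pi)F\|^2=O(1/a')$. The projection $\Pi$ commutes with the nonnegative operator $a'\Box+\beta M$. Therefore

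$$
\langle H_{a'}F,F\rangle\le\langle(f-\beta M)\Pi F,\Pi F\rangle+o(1).
$$

Lemma 2 extends to $\Pi F$ by truncating its expansion in charges, and $\|\Pi F\|\to1$. This proves the lemma. ∎

*Completion of the proof.* We convert Lemma 3 into a transport-information inequality, as in [21]. Let $F\in C_c^\infty$ be real with $\|F\|=1$, and put $\nu=F^2\mu$ and $J=J(\nu\|\mu)$. Because $F$ is real, $\langle MF,F\rangle=0$ and $\langle\Box F,F\rangle=J/16$. Lemma 3 with $\beta=a(1+K)/b$ gives
$$\int f\,d\nu-\bar f\le aJ/16+b^2\ell^2/a .$$
Optimizing over $a$,

$$
\int f\,d\nu-\int f\,d\mu\le\frac b4\,\mathrm{Lip}(f)\sqrt J.\tag{11}
$$

Truncation and smoothing extend (11) to all Lipschitz $f$.

Next we use the tensorization argument of [22], [23]. The product $\mu^{\otimes k}$ satisfies the hypotheses with the same $K$, and $J(\nu^{\otimes k}\|\mu^{\otimes k})=kJ$. Apply (11) to the $k^{-1/2}$-Lipschitz function

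$$
f(z^1,\dots,z^k)=W_2\Big(\frac1k\sum_i\delta_{z^i},\,\mu\Big).
$$

Empirical measures of a law with finite second moment converge to it in expected $W_2$ distance. Letting $k\to\infty$ therefore gives $W_2(\nu,\mu)\le b\sqrt J/4$.

Finally, the HWI inequality [24, Theorem 3] states that $\nabla^2\varphi\ge-2K\mathbf I$ implies $D\le W_2\sqrt J+KW_2^2$. Hence

$$
D(\nu\|\mu)\le\Big(\frac b4+\frac{Kb^2}{16}\Big)J\le\frac{b^3}{16}J .
$$

Density of $C_c^\infty$ in the weighted Sobolev space extends this to all $\nu$. ∎

## Appendix B: Properties of the Mutual Information

**Lemma 4.** For every $n$ the following hold.

(a) The function $\mathcal I$ is smooth, plurisubharmonic, phase invariant and nondecreasing along rays. Also
$$0\le\mathcal I\le\gamma|z|^2/n,\qquad|\nabla\mathcal I|\le\sqrt\gamma,\qquad\|\nabla^2\mathcal I\|\le2\gamma/n .$$

(b) We have $m_n(s)\le\gamma c_n$ and $m_n(s)\le Lc_n\ln(1+s\gamma)/s$. With $b=2+s\gamma$,

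$$
\frac{\gamma^2c_n}{L(1+\gamma L)^2(1+\gamma Lc_n)^2\,b^2}\le v_n(s)\le\frac\gamma4 .
$$

(c) The function $R\mapsto P(\mathcal I\le R)$ is log-concave.

*Proof:* (a) For a matrix $B$ put $S=(\mathbf I+BB^\dagger)^{-1}$, $T=(\mathbf I+B^\dagger B)^{-1}$ and $G=SB$. Then $\|S\|,\|T\|\le1$ and $\|G\|\le\frac12$. The function $\ln\det(\mathbf I+BB^\dagger)$ has gradient $2G$, of Frobenius norm at most $\sqrt n$. Its second derivative in direction $X$ is

$$
2\,\mathrm{tr}(SXX^\dagger)-\mathrm{tr}\big[(S(XB^\dagger+BX^\dagger))^2\big]
=2\,\mathrm{tr}(SXTX^\dagger)-2\,\mathrm{Re}\,\mathrm{tr}\big[(G^\dagger X)^2\big].
$$

The left form is at most $2|X|^2$, and the right form is at least $-|X|^2/2$. The complex Hessian is $\mathrm{tr}(SXTX^\dagger)\ge0$. Each map $z\mapsto B_k=\sqrt{\gamma/n}\,\mathbf H_k$ is complex linear, with $|B_k|^2\le\gamma|z|^2/n$. The claims follow by averaging over $k$.

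(b) Since $\ln\det(\mathbf I+BB^\dagger)\le|B|^2$, we have $m_n(s)\le m_n(0)\le\gamma c_n$. Concavity of $\Lambda_n$ and part (a) give $sm_n(s)\le\Lambda_n(s)\le Lc_n\ln(1+s\gamma)$.

As $\mathcal I$ has charge zero, $\Pi\mathcal I$ is its mean. Lemma 1 then gives $v_n\le E_s|\bar\partial\mathcal I|^2\le\gamma/4$.

For the lower bound put $\varphi=|z|^2+sn\mathcal I$ and $\psi=|\nabla\varphi|^2-\Delta\varphi$, so that $\Delta e^{-\varphi}=\psi e^{-\varphi}$. Integration by parts gives $E_s\psi=0$, $E_s[\psi\mathcal I]=E_s\Delta\mathcal I$, and

$$
E_s\psi^2=E_s\big[|\nabla^2\varphi|^2+\nabla\varphi\cdot(\nabla^2\varphi)\nabla\varphi\big]\le16db^2 .
$$

Here we used $\|\nabla^2\varphi\|\le2b$ and $E_s|\nabla\varphi|^2=E_s\Delta\varphi\le4db$.

Also $2d=E_s[z\cdot\nabla\varphi]\ge2E_s|z|^2$, so $E_s|B_k|^2\le\gamma LN_r$. From the complex Hessian above,

$$
\Delta\mathcal I=\frac{4\gamma}{nN}\sum_k\mathrm{tr}S_k\,\mathrm{tr}T_k
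\ge\frac1N\sum_k\frac{4\gamma N_r}{(1+|B_k|^2/N_r)(1+|B_k|^2/n)} .
$$

By Jensen's inequality, $E_s\Delta\mathcal I\ge4\gamma N_r/((1+\gamma L)(1+\gamma Lc_n))$. The Cauchy–Schwarz bound $v_n\ge(E_s\Delta\mathcal I)^2/E_s\psi^2$ completes (b).

(c) Berndtsson's theorem [14, Theorem 1.2] states the following. If $\Phi(\zeta,z)$ is plurisubharmonic on $\mathbb C\times\mathbb C^d$, not necessarily smooth, and phase invariant in $z$, then $-\ln\int e^{-\Phi(\zeta,z)}dz$ is subharmonic.

Take $\Phi=|z|^2+k\max\{\mathcal I(z)-\mathrm{Re}\,\zeta,0\}$. A subharmonic function of $\mathrm{Re}\,\zeta$ alone is convex. Letting $k\to\infty$ proves (c). ∎

## Appendix C: Proof of Theorem 2

We use the following published facts. Suppose that $\mu\propto e^{-\varphi}$ on $\mathbb R^{2d}$ satisfies $D\le J/(2\alpha)$ and $\|\nabla^2\varphi\|\le\kappa$.

- The Langevin generator $\Delta-\nabla\varphi\cdot\nabla$ has spectral gap at least $\alpha$, and $W_2^2(\nu,\mu)\le2D(\nu\|\mu)/\alpha$ [24].
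- Let $\rho_t$ be the law after $t$ steps of $z\mapsto z-h\nabla\varphi(z)+\sqrt{2h}\,\xi$, with independent standard real Gaussian vectors $\xi$. If $0<h\le\alpha/(4\kappa^2)$, then [25, Theorem 1]
$$D(\rho_t\|\mu)\le e^{-\alpha ht}D(\rho_0\|\mu)+16hd\kappa^2/\alpha .$$

By Theorem 1 and Lemma 4, these apply to $\mu_s$ with $\alpha=8/b^3$ and $\kappa=2b$.

*Step 1: A bound uniform in $n$.* With $z=\sqrt n\,x$ and $h=\delta/2$, the iteration above is (2). Its initial law is $\mu_0$, and $D(\mu_0\|\mu_s)\le snE[\mathcal I]\le bc_nn^2$. Thus, for $\delta\le b^{-5}$,

$$
D(\rho_t\|\mu_s)\le c_nn^2\big(be^{-4\delta t/b^3}+4Lb^5\delta\big).\tag{12}
$$

Since $\mathcal I$ is $\sqrt\gamma$-Lipschitz and $W_2^2\le b^3D/4$,

$$
\Big|m_n(s)-\frac1nE\big[\mathcal I(\sqrt n\,x^{(t)})\big]\Big|\le\sqrt{\gamma c_n}\Big(b^2e^{-2\delta t/b^3}+b^4\sqrt{L\delta}\Big).\tag{13}
$$

*Step 2: Convergence of the mean.* Fix $\delta$ and $t$. With probability tending to one, all the Gaussian matrices used up to time $t$ have norm at most $2+\sqrt c$. On that event the iterates have norms bounded independently of $n$.

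Approximate $(1+\gamma y)^{-1}$ and $\ln(1+\gamma y)$ uniformly by polynomials on a sufficiently large interval $[0,A]$. By induction on $t$, for every $\eta>0$ there is a fixed polynomial in the Gaussian matrices and their adjoints whose trace, divided by $n$, is within $\eta$ of $\mathcal I(\sqrt n\,x^{(t)})/n$ on this event. Both quantities have bounded second moments, so the complementary event contributes $o(1)$ to their means.

By Wick's formula, the expected normalized trace is a polynomial in $c_n$ and $n^{-2}$. It converges to the contribution of the non-crossing pairings. Hence the limit (3) exists.

The right side of (13) can be made arbitrarily small, uniformly in $n$, by choosing first $\delta$ and then $t$. Therefore $m_n(s)$ converges, and its limit satisfies (4).

*Step 3: Equicontinuity of the variance.* Fix $s_0$ and let $s\le s_0$. Below, $C$ denotes constants independent of $n$, $s$ and the time $t$, and $\alpha=8/(2+s_0\gamma)^3$. For tuples, let $\|y\|=\max_p\|y_p\|$ and $|y|_2=|y|/\sqrt n$.

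In the notation of Appendix B, the derivatives in direction $X$ are

$$
dG=SXT-GX^\dagger G,\qquad dS=-SXG^\dagger-GX^\dagger S,\qquad dT=-TX^\dagger G-G^\dagger XT .
$$

Every factor other than $X$ has norm at most one. Consequently,

$$
\begin{gathered}
\|\Psi(x)\|\le C,\qquad\|\Psi'(x)y\|\le C\|y\|,\qquad|\Psi'(x)y|_2\le C|y|_2,\\
|(\Psi'(x)-\Psi'(\tilde x))y|_2\le C\|y\|\,|x-\tilde x|_2 .
\end{gathered}\tag{14}
$$

Let $\sqrt n\,x_t$ be the stationary Langevin diffusion for $\mu_s$, and $P_t$ its semigroup. The process $x_t$ has drift $-2(x_t+s\Psi(x_t))$ and additive noise. By the spectral theorem,

$$
v_n(s)=\int_0^\infty a_s(t)\,dt,\qquad a_s(t)=E_s[\nabla\mathcal I\cdot\nabla P_t\mathcal I]\in[0,\gamma e^{-\alpha t}].
$$

Differentiating the diffusion with respect to its starting point gives $a_s(t)=\frac4nE[y_t\cdot\Psi(x_t)]$, where

$$
\dot y_t=-2\big(y_t+s\Psi'(x_t)y_t\big),\qquad y_0=\Psi(x_0).
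$$

By (14), $\|y_t\|\le Ce^{Ct}$.

For a second parameter $\tilde s\le s_0$, we have $J(\mu_{\tilde s}\|\mu_s)\le\gamma n^2(s-\tilde s)^2$. Since $W_2^2\le J/\alpha^2$, the starting points can be coupled so that $E|x_0-\tilde x_0|_2\le C|s-\tilde s|$. Drive both diffusions with the same noise. Gronwall's inequality and (14), applied first to $x$ and then to $y$, give

$$
E|x_t-\tilde x_t|_2+E|y_t-\tilde y_t|_2\le Ce^{Ct}|s-\tilde s| .
$$

Hence $|a_s(t)-a_{\tilde s}(t)|\le Ce^{Ct}|s-\tilde s|$. For every $t_0>0$ it follows that

$$
|v_n(s)-v_n(\tilde s)|\le Ce^{Ct_0}|s-\tilde s|+Ce^{-\alpha t_0}.
$$

Thus the functions $v_n$ are equicontinuous on $[0,s_0]$, and they are bounded by Lemma 4. Since $m_n'=-v_n$ and $m_n\to m$ pointwise, every subsequential uniform limit of $v_n$ equals $-m'$. The Arzelà–Ascoli theorem gives locally uniform convergence of $v_n$, and hence of $m_n$. The remaining claims follow from Lemma 4(b). ∎

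## Appendix D: Proof of Theorem 3 and Its Corollaries

Write $\theta=sn$ and $Z(\theta)=E[e^{-\theta\mathcal I}]$. For any rate $R$,

$$
P(\mathcal I\le R)=Z(\theta)e^{\theta R}w(\theta),\qquad w(\theta)=E_s\big[e^{\theta(\mathcal I-R)}\mathbf 1\{\mathcal I\le R\}\big].\tag{15}
$$

Let $X$ be an independent unit exponential variable. For $\theta>0$, the density of $\mathcal I+X/\theta$ under $\mu_s$ is

$$
f_\theta(y)=\theta e^{-\theta y}P(\mathcal I\le y)/Z(\theta).\tag{16}
$$

It is log-concave by Lemma 4(c), and $f_\theta(R)=\theta w(\theta)$.

*Part (b).* Take $R=nr$. By (15), we must show that $w(\theta)\sim e^{u^2/2}Q(u)$ along any sequence of admissible rates. The corresponding parameters $s_n$ are bounded, by Lemma 4(b). Passing to subsequences, assume that $s_n\to s$ and that $\theta_n=ns_n$ converges in $[0,\infty]$.

Under $\mu_{s_n}$, the variable $Y=\mathcal I-R$ has mean zero and bounded variance. For each $t\ge0$, Theorem 2 gives

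$$
\ln E_{s_n}[e^{-tY}]=\int_0^t(t-t')\,v_n(s_n+t'/n)\,dt'\longrightarrow t^2v(s)/2 .
$$

Hence $Y$ converges in law to a centered Gaussian of variance $v(s)>0$.

If $\theta_n$ has a finite limit, the claim follows from this weak convergence. Indeed, a centered Gaussian $Y$ of variance $v$ has $E[e^{\theta Y}\mathbf 1\{Y\le0\}]=e^{\theta^2v/2}Q(\theta\sqrt v)$.

If $\theta_n\to\infty$, then $Y+X/\theta_n$ has the same Gaussian limit. Log-concave densities that converge weakly to a continuous density converge uniformly [26, Proposition 2]. So (16) gives $\theta_nw(\theta_n)\to(2\pi v(s))^{-1/2}$. This is also the limit of $\theta_ne^{u^2/2}Q(u)$, which proves (5).

*Part (a).* Let $r=m(s)$ with $s>0$. The solutions of $m_n(s_n)=r$ converge to $s$. The logarithm of $e^{u^2/2}Q(u)$ is $O(\ln(2+u))$. By (5), the exponent is therefore

$$
\lim_{n\to\infty}\big(\Lambda_n(s_n)-s_nr\big)=\int_0^s(m(t)-r)\,dt=\mathcal E(r)=\int_0^stv(t)\,dt .
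$$

Differentiation gives $\mathcal E'=-s$ and $\mathcal E''=1/v(s)$. The lower bound on $v$ makes the last integral diverge as $s\to\infty$. ∎

*Proof of Corollary 1.* The distribution function of $\mathcal I$ is continuous and strictly increasing on $[0,\infty)$, because $\mathcal I$ is real analytic with range $[0,\infty)$. Put $r_n=\mathcal I_{\mathrm{out},q_n}/n$. Since $\mathcal E(0+)=\infty$, the $r_n$ stay away from zero. Since (5) gives $P(\mathcal I\le E[\mathcal I])\to\frac12$, eventually $r_n<m_n(0)$.

Let $m_n(s_n)=r_n$. By (5),

$$
\ln(1/q_n)=n^2\int_0^{s_n}tv_n(t)\,dt+O(\ln(2+ns_n)).
$$

Thus $ns_n\to\infty$, and the error term is negligible. Define $s_n^*$ by $n^2\int_0^{s_n^*}tv(t)\,dt=\ln(1/q_n)$. On compact sets, $v_n/v\to1$ uniformly and $v$ lies between positive constants. Hence $s_n/s_n^*\to1$, and

$$
E[\mathcal I]-nr_n=n\int_0^{s_n}v_n(t)\,dt\sim n\big(m(0)-m(s_n^*)\big).
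$$

This is the first claim. If $\ln(1/q_n)=o(n^2)$, then $s_n^*\to0$ and the right side is asymptotic to $\sqrt{2v(0)\ln(1/q_n)}$. So is $\sqrt{v_n(0)}\,Q^{-1}(q_n)$. ∎

*Proof of Corollary 2.* The maps $z\mapsto B_k$ remain complex linear, and their norm bounds grow by at most $C^2$. So the upper bounds of Lemma 4 hold with $C^4\gamma$ in place of $\gamma$, and (14) holds with new constants.

In the formula for $\Delta\mathcal I$, the product $\mathrm{tr}S_k\,\mathrm{tr}T_k$ becomes

$$
\sum_p\sigma_p^2\,\mathrm{tr}(S_k\mathbf R_p\mathbf R_p^\dagger)\,\mathrm{tr}(T_k\mathbf T_p^\dagger\mathbf T_p)\ge C^{-4}\,\mathrm{tr}S_k\,\mathrm{tr}T_k .
$$

The lower bound on $v_n$ therefore changes only by a constant. In Step 2 of Appendix C, Wick's formula also involves normalized traces of words in the deterministic matrices, and these converge by assumption. The rest of the proofs is unchanged. ∎

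## Appendix E: Proof of Theorem 4

We use (15), and estimate $Z$ by a telescoping product as in volume computation [27]. By Lemma 4(b), $E_s[\mathcal I]\le d\sqrt{\gamma/\theta}$. Put
$$\theta_{\max}=2/R+4d^2\gamma/R^2 .$$
The mean $E_s[\mathcal I]+1/\theta$ of the density (16) tends to infinity as $\theta\to0$, and is at most $R$ at $\theta_{\max}$. It therefore equals $R$ at some $\theta^*\le\theta_{\max}$.

A log-concave density of variance $V$ is at least $1/(8\sqrt V)$ at its mean [28, Lemma 5.5]. The variance of (16) is at most $\gamma/4+\theta^{-2}$. Consequently,

$$
w(\theta^*)\ge w_0:=\frac{1}{8\sqrt{1+\gamma\theta_{\max}^2/4}} .
$$

Let $\eta=1/(R+\gamma N_r)$ and $i_0=\lceil\theta_{\max}/\eta\rceil$, and consider the grid $\theta_i=i\eta$ for $0\le i\le i_0$. By (15), $|(\ln w)'|=|E_s[\mathcal I]-R|\le1/\eta$. Hence some grid point has $w(\theta_i)\ge w_0/e$. Also $Z(0)=1$, and Jensen's inequality gives

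$$
Z(\theta_{i+1})/Z(\theta_i)=E_{\theta_i/n}[e^{-\eta\mathcal I}]\ge1/e .
$$

These ratios and the numbers $w(\theta_i)$ are means of $[0,1]$-valued functions under the laws $\mu_{\theta_i/n}$. Set $\epsilon_0=\varepsilon\min\{w_0,1/i_0\}/100$. By (12) and Pinsker's inequality, polynomially many steps of (2) sample each law to total variation error $\epsilon_0/2$. By Hoeffding's inequality, $O(\epsilon_0^{-2}\ln(2+i_0))$ independent runs per grid point then estimate all the means within $\epsilon_0$, with probability at least $3/4$.

Select the grid point with the largest estimate of $w$, and substitute the estimates into (15). At that point $w$ has relative error at most $\varepsilon/10$. The product of the estimated ratios gives $Z$ with relative error at most $\varepsilon/10$. The output therefore has relative error at most $\varepsilon$, and all counts are polynomial in the stated parameters. ∎
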